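\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wu}{\widehat{u}}
\newcommand{\wv}{\widehat{v}}
\newcommand{\ww}{\widehat{w}}
\newcommand{\wg}{\widehat{g}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Direct Proof of Short-Time Existence for\\
Scale-Invariant Hamiltonian Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hunter's local existence theorem for
nonlocal Hamiltonian Burgers equations, with no loss in the Sobolev exponent or
the existence time. One energy estimate both bounds the Galerkin approximations
and makes their high frequencies uniformly small, so the approximations converge
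directly in the norm of the solution. The proof uses no compactness or weak
convergence, and it treats kernels of all degrees together.
\end{abstract}

\section{Introduction}

In this paper we give an elementary proof of a theorem of Hunter \cite{hunter} on
the short-time existence of smooth solutions of nonlocal Burgers equations
\[
u_t + a(u,u)_x = 0,
\]
where $a$ is a bilinear Fourier multiplier with a symmetric kernel. These
equations model weakly nonlinear scale-invariant waves \cite{ahp}. After a change
of variable they include the surface wave equation
\begin{equation}
\varphi_t + \frac12 \mathbf{H}\left[\psi^2\right]_{xx} + \psi\varphi_{xx} = 0,
\qquad \psi = \mathbf{H}[\varphi],
\label{surface}
\end{equation}
in which $\mathbf{H}$ is the Hilbert transform.

The proof in \cite{hunter} bounds the Galerkin approximations in $H^s$ and then
appeals to the compactness theory of quasilinear equations. A subsequence
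converges to a distributional solution that is weakly continuous in time, and a
further argument shows that this solution is strongly continuous. Uniqueness is
proved separately in $L^2$, and kernels of negative degree are the subject of a
second theorem. Related kernels have since been treated by energy methods in
Sobolev spaces of integer order (\cite{benzoni}, \cite{bc}, \cite{cw}), and Secchi
\cite{secchi} proved continuous dependence on the data for the surface wave
equation.

Two observations allow us to dispense with the subsequence, the weak solution,
and the recovery of strong continuity. First, the $H^s$-energy estimate is no
harder to prove when the weight $|k|^s$ is replaced by
\[
|k|^s\min\{1,|k|/R\},\qquad R\ge 1.
\]
For $R=1$ it gives the existence time. For large $R$ it shows that the wavenumbers
above $R$ carry uniformly little of the $H^s$-norm. Second, when the difference of
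two solutions is measured in $H^{-1/2}$, the interactions that could lose a
derivative cancel exactly. This controls the wavenumbers below $R$ and gives
uniqueness, whatever the degree of the kernel. Together, the two estimates show
that the Galerkin approximations are a Cauchy sequence of continuous $H^s$-valued
functions. Beyond the existence theorem for ODEs and the completeness of this
space, we need only the inequalities of Cauchy--Schwarz, Bernoulli, and Gronwall.

The ingredients have precedents. The Galerkin scheme and the cyclic symmetrization
of the energy are taken from \cite{hunter}. Comparing approximate solutions in a
low norm is classical (see \cite{mb}, Chapter 3, and \cite{dm} for Fourier
truncations). Improving such convergence by uniform control of high frequencies is
the idea behind the Bona--Smith method \cite{bs}, frequency envelopes (\cite{tao},
\cite{it}, \cite{abitz}), the weights of Koch and Tzvetkov \cite{kt}, and the
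equicontinuity arguments in \cite{klv}. Differences of solutions of the
Benjamin--Ono equation are estimated at regularity $-1/2$ in \cite{bp}. Our
contribution is to obtain the high-frequency control from the same computation as
the \textit{a priori} bound, with no dyadic decomposition or second approximation,
and to use a difference estimate that holds for the whole class of kernels.

The equation and hypotheses are stated in Section~\ref{sec:ee}, and three examples
are recalled in Section~\ref{sec:ex}. The result is Theorem~\ref{th:main} in
Section~\ref{sec:locex}. An inequality for the weights is proved in
Section~\ref{sec:ineq}.

\section{The evolution equation}
\label{sec:ee}

Let $u(x,t)=\sum_k \wu(k,t)e^{ikx}$ be a real-valued function with zero mean on
$\T=\R/2\pi\Z$. We study the problem
\begin{equation}
u_t + a(u,u)_x = 0,\qquad u(x,0)=f(x),
\label{ivp}
\end{equation}
where
\begin{equation}
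\widehat{a(u,v)}(-k) = \sum_{m+n=-k} S(k,m,n)\,\wu(m)\,\wv(n).
\label{defa}
\end{equation}
The kernel $S:\Z^3\to\mathbb{C}$ is zero when $kmn=0$. We call an ordered triple
$(k,m,n)$ of nonzero integers with $k+m+n=0$ a \emph{triad}, denote the set of
triads by $\Gamma$, and write
\[
p=\min\{|k|,|m|,|n|\}.
\]
We assume that there are constants $C>0$ and $\mu\in\R$ such that, on $\Gamma$,
\begin{align}
&S(-k,-m,-n)=\overline{S(k,m,n)},\label{real}\\
&\text{$S(k,m,n)$ is invariant under permutations of $k,m,n$},\label{sym}\\
&|S(k,m,n)|\le C p^{\mu}.\label{bound}
\end{align}
The symmetry \eqref{sym} expresses the Hamiltonian structure. These conditions
follow from the hypotheses of Theorem 1 of \cite{hunter} when $\mu\ge0$, and from
those of Theorem 2 of \cite{hunter} when $\mu<0$. There $S$ is also homogeneous of
degree $\mu$, which we do not need.

The canonical variable of the Hamiltonian system is
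$\varphi=|\partial_x|^{-1/2}u$. Thus the $H^{-1/2}$-norm in which we compare
solutions is the $L^2$-norm of $\varphi$.

\section{Examples}
\label{sec:ex}

The following kernels are derived and discussed in \cite{hunter}.

\subsection{Burgers equation}

If $S=1$ on $\Gamma$, then \eqref{ivp} is $u_t+(u^2)_x=0$. Here $\mu=0$, and
Theorem~\ref{th:main} applies for $s>3/2$.

\subsection{Hunter--Saxton equation}

The derivative of a solution of the Hunter--Saxton equation satisfies \eqref{ivp}
with
\begin{equation}
S(k,m,n)=\frac{1}{2i}\left(\frac1k+\frac1m+\frac1n\right).
\label{hs}
\end{equation}
We may take $\mu=-1$ and $C=3/2$, so the theorem applies for $s>1/2$.

\subsection{Surface wave equation}

Equation \eqref{surface} corresponds to
\[
S(k,m,n)=\frac{2|kmn|^{1/2}}{|k|+|m|+|n|}.
\]
On a triad with moduli $p\le q\le r$ we have $r=p+q$, so
$S=(pq/r)^{1/2}\le p^{1/2}$. Hence $\mu=1/2$, and the theorem applies to $u$ for
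$s>2$, or to $\varphi\in H^\sigma$ for $\sigma>5/2$.

\section{Local existence of smooth solutions}
\label{sec:locex}

Throughout this section $S$ satisfies \eqref{real}--\eqref{bound}, and
\begin{equation}
s>\max\left\{\mu+\frac32,\ \frac12\right\}.
\label{range}
\end{equation}

\subsection{Notation}

For $\sigma\in\R$, let $\dot H^\sigma$ be the Hilbert space of real, zero-mean
distributions on $\T$ with inner product and norm
\[
\langle g,h\rangle_\sigma=\sum_{k\ne0}|k|^{2\sigma}\,\wg(k)\,\widehat h(-k),
\qquad \|g\|_\sigma=\langle g,g\rangle_\sigma^{1/2}.
\]
For $R\ge1$, we set
\[
\omega_R(k)=|k|^s\min\{1,|k|/R\},\qquad
\|g\|_{s,R}^2=\sum_{k\ne0}\omega_R(k)^2\,|\wg(k)|^2.
\]
Every $g\in\dot H^s$ satisfies $\|g\|_{s,R}\le\|g\|_{s,1}=\|g\|_s$, and
\begin{align}
&\|g\|_{s,R}\to0\quad\text{as $R\to\infty$},\label{vanish}\\
&\|g\|_s\le R^{s+1/2}\|g\|_{-1/2}+\|g\|_{s,R}.\label{split}
\end{align}
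The first statement follows from dominated convergence, and the second from
splitting the Fourier series at $|k|=R$.

\subsection{The bilinear form}

Let
\[
\delta=s-\mu-1>\frac12,\qquad
M=\Bigl(2\sum_{n=1}^\infty n^{-2\delta}\Bigr)^{1/2}.
\]
Suppose that $X,Y,Z$ are nonnegative sequences on $\Z\setminus\{0\}$, and write
$\|\cdot\|$ for the $\ell^2$-norm. The Cauchy--Schwarz inequality, applied first
in $k$ with $n$ fixed and then in $n$, gives
\begin{equation}
\sum_\Gamma |n|^{-\delta}X(k)Y(m)Z(n)\le M\|X\|\,\|Y\|\,\|Z\|.
\label{cs}
\end{equation}
Since $p^{-\delta}\le|k|^{-\delta}+|m|^{-\delta}+|n|^{-\delta}$, it follows that
\begin{equation}
\sum_\Gamma p^{-\delta}X(k)Y(m)Z(n)\le 3M\|X\|\,\|Y\|\,\|Z\|.
\label{csp}
\end{equation}

\begin{proposition}
\label{prop:a}
The form $a$ is a symmetric bilinear map $\dot H^s\times\dot H^s\to\dot H^s$, and
for all $v,w\in\dot H^s$,
\begin{align}
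\|a(w,v)\|_s&\le 3\cdot 2^sCM\,\|w\|_s\|v\|_s,\label{product}\\
\left|\langle w,a(w,v)_x\rangle_{-1/2}\right|&\le 3CM\,\|w\|_{-1/2}^2\|v\|_s.
\label{cancel}
\end{align}
\end{proposition}

\noindent\textbf{Proof.}
On a triad, $|k|/|mn|\le 1/|m|+1/|n|\le 2/p$, so
\[
|S|\,|k|^s|mn|^{-s}\le 2^sCp^{\mu-s}\le 2^sCp^{-\delta}.
\]
By \eqref{csp}, every nonnegative $X\in\ell^2$ therefore satisfies
\begin{equation}
\sum_\Gamma X(k)\,|k|^s\,|S\,\ww(m)\,\wv(n)|\le 3\cdot2^sCM\,\|X\|\,\|w\|_s\|v\|_s.
\label{dual}
\end{equation}
Thus the series \eqref{defa} converges absolutely, and \eqref{product} follows by
duality. The form is real and symmetric by \eqref{real} and \eqref{sym}, and its
values have zero mean because $S(0,m,n)=0$.

Next, \eqref{defa} gives
\[
\langle w,a(w,v)_x\rangle_{-1/2}
=-i\sum_\Gamma (\sgn k)\,S\,\ww(k)\,\ww(m)\,\wv(n).
\]
This sum converges absolutely, by \eqref{dual} with $X(k)=|k|^{-s}|\ww(k)|$. The
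terms with $km<0$ cancel in pairs when $k$ and $m$ are exchanged. In the other
terms $|n|=|k|+|m|$, so $|km|\le p|n|$, and since $s>1/2$,
\[
|S|\,|km|^{1/2}|n|^{-s}\le Cp^{\mu+1/2}|n|^{1/2-s}\le Cp^{-\delta}.
\]
Now \eqref{csp}, with $X=Y=|k|^{-1/2}|\ww|$ and $Z=|k|^s|\wv|$, gives
\eqref{cancel}. $\Box$

\subsection{Local existence}

Write $\omega=\omega_R$, and let $B_R$ be the least constant such that, on every
triad,
\begin{equation}
\begin{split}
&p^\mu\left|k\omega(k)^2+m\omega(m)^2+n\omega(n)^2\right|\\
&\quad\le B_R\left\{\omega(k)\omega(m)|n|^{\mu+1}+\omega(m)\omega(n)|k|^{\mu+1}
+\omega(n)\omega(k)|m|^{\mu+1}\right\}.
\end{split}
\label{defB}
\end{equation}
Proposition~\ref{prop:ineq} below shows that $B_R\le B:=(2s+3)2^{s+1}$ for all
$R\ge1$. We put $K=CB_1M$.

\begin{theorem}
\label{th:main}
Assume \eqref{real}--\eqref{bound} and \eqref{range}. For every $f\in\dot H^s$,
problem \eqref{ivp} has a solution
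\[
u\in C(I;\dot H^s)\cap C^1(I;\dot H^{s-1}),\qquad
I=(-t_*,t_*),\qquad t_*=\frac{1}{K\|f\|_s},
\]
where $t_*=\infty$ if $f=0$. It is the only solution with this regularity on any
subinterval of $I$ containing $0$. If $f_j\to f$ in $\dot H^s$, then the
corresponding solutions converge to $u$ in $C(J;\dot H^s)$ for every compact
interval $J\subset I$.
\end{theorem}

For $\mu\ge0$ this contains Theorem 1 of \cite{hunter}, including its existence
time. That time is $1/(CC_sM\|f\|_s)$, where $C_s$ is a constant for which
\[
\left|k|k|^{2s}+m|m|^{2s}+n|n|^{2s}\right|
\le C_s\left\{|km|^s|n|+|mn|^s|k|+|nk|^s|m|\right\}
\]
whenever $k+m+n=0$. Multiplying by $p^\mu$, which is at most each of $|k|^\mu$,
$|m|^\mu$, $|n|^\mu$, shows that $B_1\le C_s$ for any such constant.

\medskip\noindent\textbf{Proof.}
Let $P^N$ be the projection onto the wavenumbers $|k|\le N$. The Galerkin
approximation $u^N=P^Nu^N$ is the maximal solution of the finite system of ODEs
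\begin{equation}
u^N_t+P^Na(u^N,u^N)_x=0,\qquad u^N(0)=P^Nf.
\label{galerkin}
\end{equation}
It satisfies the following energy estimate.

\begin{proposition}
\label{prop:energy}
For all $N$ and all $R\ge1$,
\begin{equation}
\left|\frac{d}{dt}\|u^N\|_{s,R}^2\right|\le 2CB_RM\,\|u^N\|_s\,\|u^N\|_{s,R}^2.
\label{energy}
\end{equation}
\end{proposition}

\noindent\textbf{Proof.}
Write $v=u^N$. Since $\wv(k)=0$ for $|k|>N$, the projection drops out when we
differentiate the norm. Using \eqref{defa}, and then averaging over cyclic
permutations, we obtain
\begin{align*}
\frac{d}{dt}\|v\|_{s,R}^2
&=2i\sum_\Gamma k\omega(k)^2\,S\,\wv(k)\wv(m)\wv(n)\\
&=\frac{2i}{3}\sum_\Gamma
\left\{k\omega(k)^2+m\omega(m)^2+n\omega(n)^2\right\}S\,\wv(k)\wv(m)\wv(n).
\end{align*}
We apply \eqref{bound} and \eqref{defB}. The three resulting sums are equal, so
the derivative is bounded in absolute value by
\[
2CB_R\sum_\Gamma\omega(k)\omega(m)|n|^{\mu+1}\left|\wv(k)\wv(m)\wv(n)\right|.
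\]
Now use \eqref{cs} with $X=Y=\omega|\wv|$ and $Z=|k|^s|\wv|$. $\Box$

\bigskip
For $R=1$, \eqref{energy} says that $1/\|u^N\|_s$ has Lipschitz constant at most
$K$, unless $u^N$ is identically zero. Hence $u^N$ exists on all of $I$, with
\begin{equation}
\|u^N(t)\|_s\le\frac{\|f\|_s}{1-K\|f\|_s|t|}.
\label{apriori}
\end{equation}
Fix a compact interval $J\subset I$ containing $0$, of length $|J|$, and let
$\rho$ bound the right-hand side of \eqref{apriori} on $J$. For general $R$,
\eqref{energy} and Gronwall's inequality then give
\begin{equation}
\sup_J\|u^N\|_{s,R}\le A\|f\|_{s,R},\qquad A=e^{CBM\rho|J|},
\label{tail}
\end{equation}
where $A$ is independent of $N$ and $R$.

To compare two approximations, let $E(v)=v_t+a(v,v)_x$ denote the residual of $v$.
Suppose that $v_1,v_2\in C(J;\dot H^s)\cap C^1(J;\dot H^{s-1})$ have $\dot H^s$-norms
at most $\rho$. Their difference $w=v_1-v_2$ belongs to $C^1(J;\dot H^{-1/2})$,
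because $s>1/2$, and
\[
w_t+a(w,v_1+v_2)_x=h,\qquad h=E(v_1)-E(v_2).
\]
By \eqref{cancel},
\[
\left|\frac{d}{dt}\|w\|_{-1/2}^2\right|\le(1+12CM\rho)\|w\|_{-1/2}^2+\|h\|_{-1/2}^2,
\]
and therefore
\begin{equation}
\sup_J\|w\|_{-1/2}^2\le e^{(1+12CM\rho)|J|}
\Bigl(\|w(0)\|_{-1/2}^2+|J|\sup_J\|h\|_{-1/2}^2\Bigr).
\label{stable}
\end{equation}
The residual of $u^N$ is $(1-P^N)a(u^N,u^N)_x$, so \eqref{product} gives
\[
\sup_J\|E(u^N)\|_{-1/2}\le N^{1/2-s}\sup_J\|a(u^N,u^N)\|_s\to0
\quad\text{as $N\to\infty$}.
\]
Since also $P^Nf\to f$, \eqref{stable} shows that
$\sup_J\|u^N-u^{N'}\|_{-1/2}\to0$ as $N,N'\to\infty$. It follows from
\eqref{split} and \eqref{tail} that, for every $R\ge 1$,
\begin{equation}
\limsup_{N,N'\to\infty}\ \sup_J\|u^N-u^{N'}\|_s\le 2A\|f\|_{s,R}.
\label{cauchy}
\end{equation}
By \eqref{vanish}, the left-hand side is zero. Thus $(u^N)$ is a Cauchy sequence in
$C(J;\dot H^s)$ for every $J$, and it has a limit $u\in C(I;\dot H^s)$.

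By \eqref{product}, $a(u^N,u^N)_x\to a(u,u)_x$ in $C(J;\dot H^{s-1})$. We integrate
\eqref{galerkin} in time and let $N\to\infty$ in each Fourier coefficient, which
gives
\[
u(t)=f-\int_0^t a(u,u)_x\,dt'.
\]
The integrand is continuous in $\dot H^{s-1}$, so $u\in C^1(I;\dot H^{s-1})$ and
$u$ solves \eqref{ivp}.

Uniqueness is the case $w(0)=0$, $h=0$ of \eqref{stable}, with $\rho$ chosen to
bound both solutions on $J$.

Finally, suppose that $f_j\to f$ in $\dot H^s$. For large $j$ the corresponding
solutions $u_j$ exist on $J$, and, as limits of Galerkin approximations, they and
$u$ satisfy \eqref{apriori} and \eqref{tail} with common constants $\rho$ and $A$.
Then \eqref{stable} gives $u_j\to u$ in $C(J;\dot H^{-1/2})$. Since
$\|f_j\|_{s,R}\to\|f\|_{s,R}$, the argument for \eqref{cauchy} gives
$\limsup_j\sup_J\|u_j-u\|_s\le2A\|f\|_{s,R}$, and we let $R\to\infty$. $\Box$

\subsection{Kernels of negative degree}

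The proof does not depend on the sign of $\mu$. When $\mu=-\lambda<0$, the range
\eqref{range} is that of Theorem 2 of \cite{hunter}, and \eqref{defB} with $R=1$ is
the inequality that defines the constant $C_{s,\lambda}$ in that theorem. Hence
$B_1\le C_{s,\lambda}$, and Theorem~\ref{th:main} contains that result too, with
its existence time.

Here the choice of $\dot H^{-1/2}$ matters, because the $L^2$-analog of
\eqref{cancel} can fail. For the kernel \eqref{hs}, take $w=2\cos x+2\cos Nx$ and
$v=2\cos(N+1)x$ with $N\ge2$. Then $|\langle w,a(w,v)_x\rangle_0|=N+1+1/N$, whereas
$\|w\|_0^2\|v\|_s=4\sqrt2\,(N+1)^s$. So no such bound holds when $s<1$.

\section{An inequality}
\label{sec:ineq}

It remains to bound the constants $B_R$.

\begin{proposition}
\label{prop:ineq}
For $s>0$, $\mu\in\R$, and $R\ge1$, inequality \eqref{defB} holds with the constant
$(2s+3)2^{s+1}$.
\end{proposition}

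\noindent\textbf{Proof.}
Both sides of \eqref{defB} are unchanged if we permute $k,m,n$ or reverse all their
signs. We may therefore take $0<n\le m$ and $k=-r$, where $r=m+n\le2m$. Then $p=n$.
On $(0,\infty)$ the function $\omega(x)$ is increasing and $\omega(x)/x^{s+1}$ is
nonincreasing, so
\[
\omega(n)\le\omega(m)\le\omega(r),\qquad \omega(m)\ge(m/r)^{s+1}\omega(r).
\]
These facts and Bernoulli's inequality give
\begin{align*}
0\le r\omega(r)^2-m\omega(m)^2-n\omega(n)^2
&\le r\omega(r)^2\left\{1-(1-n/r)^{2s+3}\right\}\\
&\le(2s+3)\,n\,\omega(r)^2\\
&\le(2s+3)2^{s+1}\,n\,\omega(r)\omega(m).
\end{align*}
Multiplying by $p^\mu=n^\mu$ proves \eqref{defB}. $\Box$

\end{document}
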